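# Tight Bounds for Random Assignment in Interdependent Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The supply node connectivity of a network is the smallest number of supply node failures that remove one of its node cuts. For a network with $n$ nodes, node connectivity $k$, and $n_c$ supply nodes, Zhang and Modiano proved that a random assignment of supply nodes achieves $\Theta(\min(k,n_c))$ if $k=\omega(\log n)$, and is an $O(\log n)$-approximation in general.

We replace both guarantees by tight ones. If $k=\omega(\log n)$, the worst-case value of the random assignment is asymptotic to the vertex cover number of a random graph with $n_c$ nodes and $k$ edges, and its approximation ratio tends to $2.551\ldots$. Without any condition on $k$, we determine the worst-case value up to a constant factor and obtain the ratio $O(\log n/\log\log n)$. We prove that improving the order of this ratio is NP-hard.

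## I. Introduction

A router that draws power from a power station fails together with that station. When one station serves many routers, a few failures in the power grid can cut a well-connected communication network. A designer who chooses the stations that serve each router wants every cut to depend on many different stations.

Zhang and Modiano [1] formulated this task as a coloring problem. The nodes of a graph with $n$ nodes and node connectivity $k$ are colored with $n_c$ colors, one for each supply node. The objective is to maximize the smallest number of colors on a node cut, which is at most $\min(k,n_c)$. Their main theorem [1, Theorem 7] states that a uniformly random coloring achieves $\Theta(\min(k,n_c))$ with high probability if $k=\omega(\log n)$. The constant is unspecified unless $k=\omega(n_c)$, and for smaller $k$ only the trivial value one is guaranteed.

We determine the constant, remove the condition on $k$, and show that the random assignment has the best possible approximation ratio up to a constant factor.

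### A. Related work

The analysis in [1] applies a vertex sampling theorem to each set of colors and takes a union bound. The sampling theorem is due to Censor-Hillel et al. [2], [3]. It states that keeping each node with probability $p$ leaves connectivity $\Omega(kp^2)$, if $kp^2$ is at least a large multiple of $\log n$. Christoph, Hunter, and Sudakov [4] gave a new proof by thinning and sprinkling. Belgi and Nutov [5] found the sharp constant for node connectivity under *edge* sampling. These results concern random failures, whereas the failed colors in our problem are chosen after the coloring is known. Pintér and Varga [6] study the existence and complexity of colorings that tolerate color failures. We are not aware of an earlier improvement of [1, Theorem 7].

We use several ideas from this literature. Connectors with at most two nodes come from [2], as do two extremal examples: two cliques joined by a matching, and a clique with nodes attached to its subsets. Our quadratic potential is modeled on the analysis of random contraction [7]. Conditioning a node sample to avoid a given cut is a step in both [4] and [5]. The numerical value of our constant comes from Karp and Sipser [8].

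For hypergraphs with $m$ edges, Sandeep [9] proved that it is NP-hard to distinguish those that can be colored so that every edge sees all of $\Omega(\log m/\log\log m)$ colors from those that are not 2-colorable. This gives a gap of about two for our objective. He also proved $(\log d)^{1-\epsilon}$ hardness for the related $d$-dimensional vector scheduling problem, under a quasi-polynomial time assumption. Like the first of these reductions, ours applies a product gadget to a problem with no gap. Dense subsets of such gadgets are also analyzed in [10].

### B. Our contributions

First, for $k=\omega(\log n)$, we prove that two cliques joined by a matching are asymptotically the worst graph for the random assignment, for every number of colors (Theorem 1). The value is therefore at least
$$(0.3919\ldots-o(1))\min(k,n_c),$$
and this constant is best possible (Corollary 1). No union bound over sets of colors can give this result. We prove instead that every small node cut nearly covers a bundle of $k$ disjoint nodes and edges, drawn from one distribution that does not depend on the coloring.

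Second, for all $n$, $k$, and $n_c$, we prove that the worst-case value of the random assignment is $\Theta(t^*)$, where
$$t^*=\max\left\{t\in\{1,\dots,k-1\}:\ t\,n^{2/(k-t)}\le n_c\right\},\tag{1}$$
and $t^*=1$ if the set is empty (Theorem 2). The approximation ratio is at most $(2+o(1))\ln n/\ln\ln n$ on every graph (Corollary 2).

Third, we prove that the ratio $\ln n/(30\ln\ln n)$ is NP-hard to achieve (Theorem 3). This settles the approximability of the assignment problem up to a constant factor.

Section II describes the model, and Section III develops the sampling tools. Section IV analyzes the random assignment, and Section V gives limits that apply to every algorithm. Section VI treats bidirectional interdependence. Section VII concludes with open questions.

## II. Model and colored graph representation

### A. The assignment problem

Let $G(V,E)$ be a connected graph with $n\ge2$ nodes. A *separator* is a set of nodes whose removal leaves a disconnected graph. A *trivial cut* is a set of $n-1$ nodes. A *node cut* is a set of either kind, and the node connectivity $k$ is the smallest size of a node cut. A connected dominating set (CDS) meets every separator.

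**Definition 1.** An *assignment* gives each node one of $n_c$ colors. Its *value* $\sigma$ is the minimum number of colors that appear on a node cut. The largest value of an assignment is denoted by $\mathrm{OPT}$. The *Random Assignment* algorithm colors the nodes independently and uniformly.

Every assignment satisfies $1\le\sigma\le\min(k,n_c)$. If each demand node has one supply node, then $G$ is the demand graph and $\sigma$ is its supply node connectivity. If each demand node has $n_s$ supply nodes, then $G$ is obtained by replacing each node by $n_s$ copies and joining all copies of adjacent nodes. This multiplies the number of nodes and the node connectivity by $n_s$, and $\sigma$ is again the supply node connectivity [1, Theorem 1 and Corollary 2].

### B. Notations

For $X\subseteq V$, let $\partial X$ be the set of nodes outside $X$ that have a neighbor in $X$. We write $S+v$ for $S\cup\{v\}$. For $U\subseteq V$, the random set $U_p$ contains each node of $U$ independently with probability $p$. An event holds *with high probability* if its probability tends to one as $n\to\infty$.

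Let $\Gamma(n_c,k)$ be the random multigraph on the $n_c$ colors that has $k$ edges, whose $2k$ ends are independent and uniform. Let $\tau(n_c,k)$ be the size of its minimum vertex cover, where loops must also be covered, and let
$$\mu(n_c,k)=\mathbb E\,\tau(n_c,k)\le\min(k,n_c).$$
Changing one edge changes $\tau$ by at most one. By the bounded differences inequality,
$$\Pr\big(\tau(n_c,k)\le\mu(n_c,k)-x\big)\le e^{-2x^2/k}\qquad(x\ge0).\tag{2}$$

## III. Node cuts under vertex sampling

In this section, we measure how far a set of nodes is from being a CDS, and bound the rate at which random nodes reduce this measure.

### A. Pieces and connectors

**Definition 2.** Let $S\subseteq V$. A *piece* of $S$ is either the node set of a component of $G[S]$, or a single *undominated* node, i.e., a node outside $S\cup\partial S$. The number of pieces is $h(S)$. A node $v\notin S$ *touches* a piece $X$ if $v\in X\cup\partial X$. The number of pieces that $v$ touches is $d(v)\ge1$.

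We have $1\le h(S)\le n$, and $h(S)=1$ only if $S$ is a CDS. Adding $v$ to $S$ replaces the pieces that $v$ touches by one component, and leaves the other pieces unchanged. Thus,
$$h(S+v)=h(S)-d(v)+1.\tag{3}$$

**Definition 3.** A *short connector* of a piece $X$ is a singleton $\{v\}$ with $v\in\partial X$ and $d(v)\ge2$. A *long connector* of $X$ is an edge $\{u,v\}$ with $u\in\partial X$, $d(u)=1$, and $v\notin X\cup\partial X$.

Note that $\partial X$ is disjoint from $S$. We use two properties of long connectors.

(P1) *An undominated node has only short connectors.* Each of its neighbors either is a piece itself or has a neighbor in $S$, and so touches a second piece.

(P2) *In a long connector $\{u,v\}$ of $X$, the node $v$ lies in no piece, and has a neighbor in a component other than $X$.* The first claim holds because $u$ touches only $X$. It implies $v\in\partial S$, and the second claim follows from $v\notin\partial X$.

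In particular, all connectors are disjoint from $S$.

**Lemma 1.** *Suppose that $h(S)\ge2$ and that every node cut disjoint from $S$ has at least $\kappa$ nodes. Then every piece of $S$ has at least $\kappa$ pairwise disjoint connectors.*

*Proof.* The long connectors of a piece $X$ form a bipartite graph, which shares no node with the short connectors. Let $K$ consist of the nodes of the short connectors and a minimum vertex cover of this graph. By König's theorem, $X$ has $|K|$ disjoint connectors. Since $K\cap S=\emptyset$, it suffices to show that $K$ is a node cut.

If $X$ is an undominated node, then $K$ is its neighborhood, which is a node cut. Suppose that $X$ is a component. Every edge that leaves $X\cup\partial X$ has an end in $K$. Any other piece is disjoint from $X\cup\partial X$, and by (P2) it is also disjoint from $K$. Therefore, $K$ separates that piece from $X$. ∎

Adding a short connector reduces the number of pieces at once, whereas a long connector needs two nodes. The next proof shows that, for a random set of density $p$, at least a fraction $p$ of the connectors are short on average.

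**Lemma 2.** *Let $S_0$ and $U$ be disjoint sets of nodes, and let $S=S_0\cup U_p$ with $0<p<1$. Let $m(S)$ be the average, over the pieces $X$ of $S$, of the number of connectors of $X$ that are contained in $U$. Let $f$ and $g\ge0$ be functions on $\{1,\dots,n\}$ such that*
$$f(h)-f(h-d+1)\ge\frac dh\,g(h)\qquad(2\le d\le h).\tag{4}$$
*Then*
$$-(1-p)\frac{d}{dp}\,\mathbb E f(h(S))\ \ge\ p\,\mathbb E\big[g(h(S))\,m(S)\big].$$

*Proof.* Let $a(S)$ count the pairs formed by a piece and one of its short connectors contained in $U$. Let $b(S)$ count the corresponding pairs for long connectors. Put $\psi(S)=g(h(S))/h(S)$, so that $\psi\cdot(a+b)=g(h)\,m$.

Consider a long connector $\{u,v\}\subseteq U$ of a piece $X$ of $S$, with $u\in\partial X$. By (P1) and (3), $X+u$ is a piece of $S+u$, and $h(S+u)=h(S)$. By (P2), $\{v\}$ is a short connector of $X+u$. The map
$$(S,X,\{u,v\})\mapsto(S+u,\,X+u,\,\{v\})$$
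is injective, because $u$ is the only neighbor of $v$ in $X+u$. It preserves $\psi$, and the outcome $S$ is $(1-p)/p$ times as likely as $S+u$. Hence $\mathbb E[\psi b]\le\frac{1-p}{p}\mathbb E[\psi a]$, or equivalently,
$$\mathbb E[\psi a]\ge p\,\mathbb E[\psi\cdot(a+b)].\tag{5}$$

Differentiating the product measure gives
$$-(1-p)\frac{d}{dp}\,\mathbb Ef(h(S))=\mathbb E\sum_{v\in U\setminus S}\big(f(h(S))-f(h(S+v))\big).$$
By (3) and (4), the term for $v$ is zero if $d(v)=1$, and is at least $\psi(S)d(v)$ otherwise. A node $v$ is a short connector of at most $d(v)$ pieces, and of none if $d(v)=1$. The right side is therefore at least $\mathbb E[\psi a]$, and (5) completes the proof. ∎

### B. Two consequences

The first consequence is a form of the sampling theorem of [3]. We prove it because we need explicit constants and a set of nodes that cannot fail.

**Lemma 3.** *Suppose that every node cut disjoint from $S_0$ has at least $\kappa$ nodes. Let each node outside $S_0$ fail independently with probability $q=1-p\in(0,1)$. The probability that the failed nodes contain a node cut is at most*
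$$n^2(qe^{p})^{\kappa}\le n^2e^{-p^2\kappa/2}.$$

*Proof.* Apply Lemma 2 with $U=V\setminus S_0$ and $f(h)=g(h)=\binom h2$. Condition (4) holds because
$$\binom h2-\binom{h-d+1}2-\frac{d(h-1)}2=\frac{(d-2)(h-d)}2\ge0.$$
By Lemma 1, $m(S)\ge\kappa$ whenever $h(S)\ge2$. Thus, $F(p)=\mathbb E\binom{h(S)}2$ satisfies $F'(p)\le-\kappa\frac p{1-p}F(p)$. Integrating from zero gives $F(p)\le\binom n2(qe^p)^\kappa$.

If the failed nodes contain a separator, then $h(S)\ge2$, which has probability at most $F(p)$. Each of the $n$ trivial cuts fails with probability at most $q^\kappa$. The lemma follows from $\binom n2+n\le n^2$ and $\ln(1-p)+p\le-p^2/2$. ∎

The second consequence describes small separators. A *bundle* is a family of $k$ pairwise disjoint sets, each consisting of one or two nodes. In two cliques joined by a matching of size $k$, there are $2^k$ ways to cut the matching, and all of them meet every member of one bundle. An approximate version of this fact holds in every graph.

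**Lemma 4.** *For every $\delta\in(0,1)$, there is a random bundle $M$ with the following property. For every separator $K$, with probability at least $\frac12(1-\delta)^{|K|}$, at most $8\delta^{-2}\ln n$ members of $M$ are disjoint from $K$.*

*Proof.* Draw $p\in(0,\delta)$ with density $2p/\delta^2$, and let $S=V_p$. If $h(S)\ge2$, choose a piece uniformly at random, and let $M$ consist of $k$ disjoint connectors of this piece. They exist by Lemma 1, and we select them by a fixed rule. If $h(S)=1$, let $M$ be a fixed family of $k$ singletons.

Fix a separator $K$, and let $U=V\setminus K$. Every subset of $U$ has at least two pieces. Apply Lemma 2 with $S_0=\emptyset$, $f(h)=\ln h$, and $g(h)=1/2$. Condition (4) holds because
$$\ln h-\ln(h-d+1)\ge\frac{d-1}h\ge\frac d{2h}.$$
Writing $L(p)=\mathbb E\ln h(U_p)$, we obtain $p\,\mathbb E\,m(U_p)\le-2L'(p)$. Since $0\le L\le\ln n$,
$$\int_0^\delta\frac{2p}{\delta^2}\,\mathbb E\,m(U_p)\,dp\le\frac{4\ln n}{\delta^2}.$$

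Let $\pi(p)$ be the probability that a uniformly chosen piece of $U_p$ has at most $8\delta^{-2}\ln n$ connectors contained in $U$. By Markov's inequality, $\int_0^\delta(2p/\delta^2)\pi(p)\,dp\ge1/2$.

Given $p$, the set $V_p$ avoids $K$ with probability $(1-p)^{|K|}\ge(1-\delta)^{|K|}$. Conditioned on this event, it is distributed as $U_p$, and $M$ has the required property with probability at least $\pi(p)$. Integrating over $p$ proves the lemma. ∎

## IV. Supply node connectivity under random assignment

Under the Random Assignment algorithm, a fixed set of $t<n_c$ colors covers each node independently with probability $q=t/n_c$. Lemma 3 with $S_0=\emptyset$ and the inequality $\binom{n_c}t\le(e/q)^t$ give, for $1\le t<n_c$,
$$\Pr(\sigma\le t)\le\binom{n_c}{t}n^2(qe^{1-q})^k\le n^2e^{k+t}q^{k-t}.\tag{6}$$

### A. The asymptotic value when $k=\omega(\log n)$

The bound (6) suffices when $k$ and $n_c$ have different orders. When they are comparable, we treat small cuts by Lemma 4 and use the union bound only for large cuts.

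**Theorem 1.** *For every $\epsilon\in(0,1)$, there are constants $C,\gamma>0$ such that the following holds. If $k\ge C\ln n$, then for every $n_c$ the Random Assignment algorithm yields*
$$\sigma\ge\mu(n_c,k)-\epsilon\min(k,n_c)$$
*with probability at least $1-e^{-\gamma k}$.*

*Conversely, for all $k\ge1$ and $n\ge2k+2$, there is a graph with $n$ nodes and node connectivity $k$ on which $\sigma$ is stochastically dominated by $\tau(n_c,k)$. In particular, $\mathbb E\sigma\le\mu(n_c,k)$ on this graph.*

*Proof.* For the converse, join two cliques of at least $k+1$ nodes each by a matching of size $k$. This graph has node connectivity $k$. The colors on the matching edges form a copy of $\Gamma(n_c,k)$. Given a vertex cover of this copy, select from each matching edge one end whose color is in the cover. The selected nodes form a separator.

For the lower bound, write $\mu=\mu(n_c,k)$, and let $A=e^{3/\epsilon}\ge4/\epsilon^2$. In each of three cases, we choose an integer $t$ with $t+1\ge\mu-\epsilon\min(k,n_c)$ and bound $\Pr(\sigma\le t)$. We may assume $t\ge1$, because $\sigma\ge1$.

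**i) Suppose that $n_c\ge Ak$.** Let $t=\lfloor(1-\epsilon)k\rfloor$. By (6),
$$\Pr(\sigma\le t)\le n^2e^{2k}A^{-\epsilon k}=n^2e^{-k}.$$

**ii) Suppose that $n_c\le k/A$.** Let $t=\lfloor(1-\epsilon)n_c\rfloor$. By the first inequality in (6),
$$\Pr(\sigma\le t)\le 2^{n_c}n^2e^{-\epsilon^2k/2}\le n^2e^{-\epsilon^2k/4}.$$

**iii) Suppose that $k/A<n_c<Ak$.** Let
$$\eta=\frac{\epsilon}{4A},\qquad r=\lceil\eta k\rceil,\qquad t=\lfloor\mu\rfloor-3r,\qquad\kappa=\frac{4Ak}{\eta^2},\qquad\delta=1-e^{-\eta^4/(4A)}.$$
Then $(1-\delta)^\kappa=e^{-\eta^2k}$. The numbers $\eta$ and $\delta$ depend only on $\epsilon$. For large $C$, we therefore have $8\delta^{-2}\ln n\le r$ and $3r\le4\eta k\le\epsilon\min(k,n_c)$.

*Small cuts.* Let $\mathcal E$ be the event that some node cut with fewer than $\kappa$ nodes has at most $t+r$ colors. Call a bundle *weak* if there is a set of at most $t+2r$ colors such that every member contains a node with one of these colors.

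Consider a fixed bundle. Its members are disjoint, so their colors are independent. Give each singleton member a second, independent uniform color. The resulting color pairs form a copy of $\Gamma(n_c,k)$. If the bundle is weak, this copy has a vertex cover of size at most $t+2r\le\mu-\eta k$. By (2),
$$\Pr(\text{a fixed bundle is weak})\le e^{-2\eta^2k}.\tag{7}$$

Draw the bundle $M$ of Lemma 4 independently of the coloring. By (7), $M$ is weak with probability at most $e^{-2\eta^2k}$. Now fix a coloring in which a separator $K$ with fewer than $\kappa$ nodes has at most $t+r$ colors. With probability at least $\frac12e^{-\eta^2k}$, at most $r$ members of $M$ avoid $K$. In that case, the colors of $K$ and one color from each of these members show that $M$ is weak. Such colorings therefore have total probability at most
$$\frac{e^{-2\eta^2k}}{\frac12e^{-\eta^2k}}=2e^{-\eta^2k}.$$

A trivial cut meets all but at most one member of a fixed bundle of $k$ singletons. If some trivial cut has at most $t+r$ colors, then this bundle is weak. Using (7) again, we obtain $\Pr(\mathcal E)\le3e^{-\eta^2k}$.

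*Large cuts.* Fix a set $T$ of $t$ colors and a disjoint set $T'$ of $r$ colors. This is possible because $t+r\le\mu\le\min(k,n_c)$. Reveal only the set $S_0$ of nodes whose colors are outside $T\cup T'$. Call $S_0$ *good* if every node cut disjoint from it has at least $\kappa$ nodes. If $\mathcal E$ does not occur, then $S_0$ is good.

Conditioned on $S_0$, each remaining node independently has a color in $T'$ with probability $p=r/(t+r)\ge\eta$, and a color in $T$ otherwise. By Lemma 3, the probability that $S_0$ is good and that the nodes with colors in $T$ contain a node cut is at most
$$n^2e^{-\eta^2\kappa/2}=n^2e^{-2Ak}.$$
There are at most $2^{Ak}$ choices of $T$. Therefore,
$$\Pr(\sigma\le t)\le\Pr(\mathcal E)+2^{Ak}n^2e^{-2Ak}\le3e^{-\eta^2k}+n^2e^{-k}.$$

In all three cases, the bound is at most $e^{-\gamma k}$ for $\gamma=\eta^2/2$ and sufficiently large $C$. ∎

To evaluate the constant, we use the following theorem of Karp and Sipser.

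**Lemma 5** ([8]; see also [11]). *Fix $0<c<e$, and let $w>0$ satisfy $we^w=c$. In a uniformly random graph with $N$ nodes and $(c/2+o(1))N$ edges, the size of a maximum matching and the size of a minimum vertex cover, each divided by $N$, converge in probability to $1-(2w+w^2)/(2c)$.*

The lemma also applies to $\Gamma$, which has $O(1)$ loops and repeated edges in expectation at these densities. For $c=2$, we have $w=0.8526\ldots$, and the limit is
$$\rho=1-\frac{2w+w^2}{4}=0.3919\ldots.$$

**Corollary 1.** *If $k=\omega(\log n)$, then with high probability the Random Assignment algorithm yields*
$$\sigma\ge(1-o(1))\,\mu(n_c,k)\ge(\rho-o(1))\min(k,n_c).$$
*There are such instances with $\mathrm{OPT}=k=n_c$ and $\sigma=(\rho+o(1))k$ with high probability. The asymptotic approximation ratio in this range is thus exactly $1/\rho=2.551\ldots$.*

*Proof.* By Theorem 1, the first statement follows once we show that $\mu(n_c,k)\ge(\rho-o(1))\min(k,n_c)$ as $k\to\infty$. Passing to subsequences, we consider three cases.

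If $n_c$ is bounded, every color has a loop with probability tending to one, so $\mu=n_c-o(1)$. If $k\ge n_c\to\infty$, then $\mu(n_c,k)\ge\mu(n_c,n_c)=(\rho+o(1))n_c$. If $k\le n_c$, obtain $\Gamma(n_c,k)$ by keeping $k$ random edges of $\Gamma(n_c,n_c)$. In expectation, this keeps a fraction $k/n_c$ of a maximum matching, so $\mu(n_c,k)\ge(\rho-o(1))k$.

For the second statement, take the two cliques in the proof of Theorem 1, with $n_c=k$. Lemma 5 gives $\sigma\le(\rho+o(1))k$ with high probability. On the other hand, each matching edge is a CDS with two nodes, and so meets every node cut. Giving both ends of the $i$-th edge the color $i$ achieves the value $k$. ∎

*Remark.* In this example, a fixed set of $k/3$ colors covers the matching with probability $(5/9)^k$. The expected number of such sets, $\binom{k}{k/3}(5/9)^k$, grows exponentially. A union bound over sets of colors thus fails already at $k/3<\rho k$, whichever sampling theorem is used.

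### B. Arbitrary node connectivity

We now drop the condition on $k$. Recall the definition of $t^*$ in (1).

**Theorem 2.** *For every graph with $n$ nodes and node connectivity $k\ge1$, and every $n_c$, the Random Assignment algorithm yields $\sigma>t^*/5$ with probability at least $1-e^{-\sqrt{\ln n}}$.*

*Conversely, for all $n>k\ge1$ and $n_c$, there is a graph with these parameters on which $\sigma\le16t^*$ with high probability, uniformly in $k$ and $n_c$.*

*Proof.* For the lower bound, we may assume $t^*\ge5$. Let $t=\lfloor t^*/5\rfloor$. Then $t\le k/5$, $t^*-t\ge4$, and $q=t/n_c\le\frac15n^{-2/(k-t^*)}$. By (6),
$$\Pr(\sigma\le t)\le e^{k+t}\,5^{-(k-t)}\,n^{-2(t^*-t)/(k-t^*)}\le e^{-k/12}\,n^{-8/k}\le e^{-\sqrt{\ln n}}.$$
The second inequality uses $\frac45\ln5-\frac65>\frac1{12}$. The third is the inequality of arithmetic and geometric means.

For the converse, let $t=t^*+1\le2t^*$. If $\min(k,n_c)\le8t$, any graph with the given parameters suffices. Otherwise, the maximality of $t^*$ gives $t/n_c>n^{-2/(k-t)}$. Let $b=\lfloor k/2\rfloor$ and $s=2t\le b/2$.

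Arrange $R=\lfloor(n-1)/b\rfloor$ cliques of size $b$ in a ring, and join consecutive cliques completely. If $k$ is odd, add a node adjacent to all others. Put any remaining nodes into the first clique.

Let $\pi$ be the probability that a clique of size $b$ has at most $s$ colors. Conditioning on the colors of its first $s$ nodes gives
$$\pi\ge(s/n_c)^{b-s}\ge2^{b/2}\,n^{-(k-4t)/(k-t)}\ge2^{b/2}\,n^{-1+1/b},$$
where the last step uses $k\le3b$. Hence $\pi n/b\ge2^{b/2}n^{1/b}/b$, which tends to infinity with $n$, uniformly in $b$. Both $R$ and $\pi(R-1)$ therefore tend to infinity.

For $R\ge5$, every separator contains two whole cliques and the added node, if there is one. Conversely, two nonconsecutive cliques of size $b$ and the added node form a separator. The node connectivity is thus $k$. The cliques are colored independently, so with high probability three cliques of size $b$ have at most $s$ colors each. Two of them are nonconsecutive, and $\sigma\le2s+1\le16t^*$. ∎

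**Corollary 2.** *With high probability, the Random Assignment algorithm is a $(2+o(1))\ln n/\ln\ln n$-approximation on every graph. It is an $O(1)$-approximation if $k=\Omega(\log n)$.*

*Proof.* Fix $\theta\in(0,1)$, and let $x=\min(\theta k,\ n_c\,n^{-2/((1-\theta)k)})$. If $x\ge1$, then $\lfloor x\rfloor$ belongs to the set in (1). Thus, $t^*\ge x/2$ in all cases. By Theorem 2, with high probability,
$$\frac{\mathrm{OPT}}{\sigma}\le\frac{\min(k,n_c)}{\sigma}\le10\max\left(\frac1\theta,\ n^{2/((1-\theta)k)}\right).$$
The right side is $O(1)$ if $k=\Omega(\log n)$. It is $O((\ln n)^{1-\theta})$ if $k\ge2(1-\theta)^{-2}\ln n/\ln\ln n$. For smaller $k$, the ratio is at most $k$, because $\sigma\ge1$. The result follows since $\theta$ is arbitrary. ∎

## V. Limits of other assignment algorithms

Both results in this section use one construction. Let $\mathcal H$ be a nonempty list of $k$-element subsets of a set $Z$, where $|Z|>k$. The graph $G(\mathcal H)$ consists of a clique on $Z$ and, for each member of $\mathcal H$, a new node whose neighborhood is that member.

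Every member of $\mathcal H$ is a separator. Every separator contains a member, since otherwise each remaining new node is adjacent to the remaining part of the clique. In particular, $G(\mathcal H)$ has node connectivity $k$.

### A. Complexity

The order of the ratio in Corollary 2 is optimal, even when each demand node has a single supply node. The proof is in the appendix.

**Theorem 3.** *It is NP-hard to distinguish instances with $\mathrm{OPT}>\ln n/(15\ln\ln n)$ from instances with $\mathrm{OPT}\le2$. No polynomial time algorithm has approximation ratio $\ln n/(30\ln\ln n)$ for all large $n$ unless $\mathrm P=\mathrm{NP}$, and no randomized one does unless $\mathrm{RP}=\mathrm{NP}$.*

### B. Bounds that hold for every assignment

The upper bound $\min(k,n_c)$ cannot be approached in general, even with unlimited computation.

**Theorem 4.** *For large $k$ and $n_c=k$, there are graphs of node connectivity $k$ of each of the following kinds:*

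1. *$k=(1+o(1))\ln n/\ln\ln n$ and $\mathrm{OPT}=1$;*
2. *$n=k^2+k^4$ and $\mathrm{OPT}\le(1-1/e)k+3$.*

*Proof.* Let $|Z|=k^2$. For the first graph, let $\mathcal H$ consist of all $k$-element subsets of $Z$. Then $\ln n=(1+o(1))k\ln k$. In any assignment, some color appears on $k$ nodes of $Z$, so $\sigma=1$.

For the second graph, fix a coloring of $Z$, and draw $k$ nodes independently and uniformly. By concavity, the expected number of colors drawn is at most
$$k\left(1-(1-1/k)^k\right)\le(1-1/e)k+1.$$
The expected number of repeated draws is less than one. Replacing them by new random nodes gives a uniform $k$-element subset, which has at most $(1-1/e)k+2$ colors in expectation. By Markov's inequality, it has at most $(1-1/e)k+3$ colors with probability at least $1/(k+3)$.

Let $\mathcal H$ consist of $k^4$ independent uniform subsets. The probability that some coloring of $Z$ gives every member more than $(1-1/e)k+3$ colors is at most $k^{k^2}e^{-k^4/(k+3)}<1$. ∎

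## VI. Bidirectional interdependence

In the bidirectional model of [1], each of two networks $G_i$ ($i=1,2$) has $n_i$ nodes and node connectivity $k_i\ge1$. Each node of $G_i$ has $n_{si}$ copies, where $n_1n_{s1}=n_2n_{s2}$. The random interdependence assignment is a uniform perfect matching between the two sets of copies. The next result extends the constant-factor guarantee of [1, Theorem 9] to a bound with no condition on the connectivity.

**Theorem 5.** *Let $\{i,j\}=\{1,2\}$, and define $t^*$ by (1) with $n=n_in_{si}$, $k=k_in_{si}$, and $n_c=n_j$. Under the random interdependence assignment, the supply node connectivity of $G_i$ exceeds $t^*/5$ with probability at least $1-2e^{-\sqrt{\ln n}}$. The ratios in Corollary 2 hold for both networks simultaneously.*

*Proof.* Fix $t$ nodes of $G_j$, and let $q=t/n_j$. The copies matched to these nodes form a uniform set of exactly $qn$ nodes in the colored graph of $G_i$. The probability that a uniform set contains a node cut is nondecreasing in its size. A binomial variable with integer mean $qn$ is at least $qn$ with probability at least $1/2$. The probability that our set contains a node cut is therefore at most twice the probability under independent failures. Hence (6) holds with an extra factor of two, and the proofs of the lower bound in Theorem 2 and of Corollary 2 apply. ∎

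## VII. Conclusion

We determined the worst-case supply node connectivity of the random assignment asymptotically for $k=\omega(\log n)$, and up to a constant factor for all parameters. The best approximation ratio for the assignment problem is $\Theta(\log n/\log\log n)$ unless $\mathrm{RP}=\mathrm{NP}$, and the random assignment attains it.

Two constants remain open. One is the leading constant of the random assignment when $k=O(\log n)$. The other is the largest fraction of $\min(k,n_c)$ that an arbitrary assignment can guarantee when $k=\omega(\log n)$. By Corollary 1 and Theorem 4, this fraction lies between $0.3919\ldots$ and $1-1/e$.

## Appendix

*Proof of Theorem 3.* We reduce from graph 3-coloring. Let $G'$ be a graph with $N$ nodes and at least one edge, where $N$ is large. Let
$$B=\lceil\ln N/\ln\ln N\rceil,\qquad n_c=Q=6B^2,\qquad[Q]=\{1,\dots,Q\}.$$
For $a\in\{1,2,3\}$, an *$a$-set* is a set of $B$ points of $[Q]^3$, any two of which differ in both coordinates other than $a$.

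*Claim. Every $D\subseteq[Q]^3$ with $|D|\ge Q^2$ contains an $a$-set for some $a$.*

Take a maximal subset of $D$ whose points pairwise differ in all three coordinates. If it has at least $B$ points, the claim holds. Otherwise, $D$ is covered by fewer than $3B$ planes of the form $\{z:z_a=c\}$. One of these planes contains more than $Q^2/(3B)=2BQ$ points of $D$. Among these points, take a maximal subset whose points pairwise differ in both remaining coordinates. If it had fewer than $B$ points, then fewer than $2B$ lines of $Q$ points each would cover the points of $D$ in the plane, which is impossible. This proves the claim.

*Construction.* Let $Z=V(G')\times[Q]^3$. For every edge $xy$ of $G'$, every $a\in\{1,2,3\}$, and every pair of $a$-sets $I,J$, put the set
$$(\{x\}\times I)\cup(\{y\}\times J)$$
in $\mathcal H$. The instance is $G(\mathcal H)$ with $Q$ colors. Its number of nodes satisfies
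$$N\le n\le NQ^3+3N^2Q^{6B}=N^{14+o(1)}.$$
The construction takes polynomial time, and $B>\ln n/(15\ln\ln n)$ for large $N$.

*Suppose that $G'$ has a proper 3-coloring $\phi$.* Give $(x,z)\in Z$ the color $z_{\phi(x)}$, and color the other nodes arbitrarily. Consider the member of $\mathcal H$ defined by $xy$, $a$, $I$, and $J$. Since $\phi(x)\ne\phi(y)$, we may assume $\phi(x)\ne a$. The nodes of $\{x\}\times I$ then have $B$ distinct colors. Thus, every separator has at least $B$ colors. All $Q$ colors are used, so every trivial cut has at least $Q-1\ge B$ colors. Hence $\mathrm{OPT}\ge B$.

*Suppose that $G'$ is not 3-colorable.* Consider any assignment. For each node $x$ of $G'$, some color appears on at least $Q^2$ nodes of $\{x\}\times[Q]^3$. By the claim, there are $a(x)\in\{1,2,3\}$ and an $a(x)$-set $I_x$ such that $\{x\}\times I_x$ has a single color. The map $x\mapsto a(x)$ is not a proper coloring, so some edge $xy$ has $a(x)=a(y)$. Then $(\{x\}\times I_x)\cup(\{y\}\times I_y)$ is a member of $\mathcal H$ with at most two colors. Hence $\mathrm{OPT}\le2$.

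An algorithm with ratio $\ln n/(30\ln\ln n)$ returns an assignment with $\sigma\ge3$ in the first case, and no such assignment exists in the second. The condition $\sigma\ge3$ can be checked in polynomial time by inspecting the members of $\mathcal H$ and the trivial cuts. Such an algorithm therefore decides 3-colorability, with one-sided error if it is randomized. ∎

## References

[1] J. Zhang and E. Modiano, "Connectivity in interdependent networks," arXiv:1709.03034, 2017.

[2] K. Censor-Hillel, M. Ghaffari, and F. Kuhn, "A new perspective on vertex connectivity," in *Proc. ACM-SIAM SODA*, 2014.

[3] K. Censor-Hillel, M. Ghaffari, G. Giakkoupis, B. Haeupler, and F. Kuhn, "Tight bounds on vertex connectivity under sampling," *ACM Trans. Algorithms*, vol. 13, no. 2, art. 19, 2017.

[4] M. Christoph, Z. Hunter, and B. Sudakov, "Thinning and sprinkling: from robust sampling to almost Hamiltonicity," arXiv:2609.30165, 2026.

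[5] A. Belgi and Z. Nutov, "Preserving node connectivity: edge sampling, orientations and a question of Lovász," arXiv:2612.34646, 2026.

[6] J. Pintér and K. Varga, "Color-avoiding connected colorings and orientations," arXiv:2509.05143, 2025.

[7] D. R. Karger and C. Stein, "A new approach to the minimum cut problem," *J. ACM*, vol. 43, no. 4, pp. 601–640, 1996.

[8] R. M. Karp and M. Sipser, "Maximum matchings in sparse random graphs," in *Proc. IEEE FOCS*, 1981.

[9] S. Sandeep, "Almost optimal inapproximability of multidimensional packing problems," arXiv:2101.02854, 2021.

[10] P. Austrin, A. Bhangale, and A. Potukuchi, "Simplified inapproximability of hypergraph coloring via $t$-agreeing families," arXiv:1904.01163, 2019.

[11] D. Gamarnik, T. Nowicki, and G. Swirszcz, "Maximum weight independent sets and matchings in sparse random graphs. Exact results using the local weak convergence method," *Random Structures & Algorithms*, vol. 28, no. 1, 2006.
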